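\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ds}{\mathsf s}
\newcommand{\dc}{\mathsf c}
\newcommand{\du}{\mathsf u}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Simple spectrum over partially hyperbolic maps]
{Typical fiber-bunched cocycles over a partially hyperbolic map with almost conformal center have simple Lyapunov spectrum}
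\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lyapunov exponents, partially hyperbolic systems, linear cocycles, simplicity}
\subjclass[2020]{Primary: 37H15, 37A20; Secondary: 37D30}

\begin{abstract}
Let $f$ be an accessible, volume preserving, partially hyperbolic diffeomorphism whose center is one-dimensional or, more generally, almost conformal. We show that the Lyapunov spectrum is simple on an open and dense set of fiber-bunched $GL(d,\R)$-cocycles over $f$, for every $d$ and every regularity from H\"older to $C^\infty$. We also show that the extremal exponents are distinct on an open and dense set of all cocycles, bunched or not. The center exponents of $f$ are allowed to vanish.
\end{abstract}

\maketitle

\section{Introduction}

An invertible ergodic transformation $f$ of a probability space $(M,\mu)$ and a bounded map $A\colon M\to GL(d,\R)$ with bounded inverse generate a \emph{linear cocycle}, namely the products
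\[
A^n(x)=A(f^{n-1}x)\cdots A(fx)A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1},\qquad n\ge0 .
\]
The growth rates $\lambda_1\ge\dots\ge\lambda_d$ of the singular values of $A^n(x)$ are the \emph{Lyapunov exponents}. The spectrum is \emph{simple} when these $d$ numbers are distinct. This paper asks whether simplicity is typical when $f$ is partially hyperbolic.

Over hyperbolic systems much is known. Guivarc'h and Raugi \cite{GR} and Gol'dsheid and Margulis \cite{GM} treated independent matrices. Bonatti and Viana \cite{BV} and Avila and Viana \cite{AV} treated fiber-bunched cocycles over shifts, and their criterion was carried to hyperbolic measures in \cite{BPVL,MOP}. Without fiber bunching, Viana \cite{Vi} proved that $\lambda_1>\lambda_d$ is typical over hyperbolic measures with local product structure. Beyond the independent case, these proofs rely on periodic points and their homoclinic or heteroclinic orbits.

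Over partially hyperbolic maps, the general results concern the extremal exponents. Avila, Santamaria and Viana \cite{ASV} showed that $\lambda_1>\lambda_d$ is typical among fiber-bunched cocycles when $f$ is volume preserving, accessible and center-bunched. Backes, Poletti and S\'anchez \cite{BPS} showed that in $SL(2,\R)$ this property is open. See also Poletti \cite{Po}, and Avila \cite{Av} for density in $SL(2,\R)$ over general bases.

The simplicity problem in this setting was raised by Poletti and Viana \cite{PV}. They found open sets of cocycles with simple spectrum over skew-products with neutral center (see also \cite{BP}), and asked whether simplicity holds on an open and dense set. Their criterion leads to the density problem for quasi-periodic cocycles. We know of no earlier density theorem for $d\ge3$ over an accessible diffeomorphism with zero center exponents.

We give a positive answer for a class of diffeomorphisms which is defined by accessibility and an open condition on the center. That condition is empty when the center is one-dimensional. Precise definitions are in Section \ref{s.statements}.

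\begin{theorem}
Over an accessible, volume preserving, partially hyperbolic diffeomorphism with almost conformal center, an open and dense set of fiber-bunched cocycles has simple Lyapunov spectrum.
\end{theorem}

The same proof removes fiber bunching from the open and dense statement of \cite{ASV} for these maps.

\begin{theorem}
Over the same diffeomorphisms, $\lambda_1>\lambda_d$ holds on an open and dense set of all H\"older cocycles.
\end{theorem}

Our starting point is the mechanism of \cite{BPS}, which builds on \cite{Le,ASV}. Equal exponents produce a measure on projective space that is preserved by the holonomies of $su$-loops, and this strongly restricts those holonomies, even when they are close to the identity. We apply this mechanism inside one Oseledets subspace. There the holonomies are only measurable, so they need not be defined at the corners of the loops that accessibility provides. We therefore use pairs of \emph{typical} $su$-paths whose endpoints \emph{nearly} coincide, which we find by counting. To absorb the gap between the endpoints, we average the invariant measures over small boxes and prove that holonomy transports these averages with a polynomially small error. This step is a quantitative relative of the julienne argument of Burns and Wilkinson \cite{BW}.

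\section{Statements}\label{s.statements}

Let $f$ be a $C^2$ diffeomorphism of a closed connected Riemannian manifold $M$, preserving a probability $\mu$ given by a smooth volume form. Fix $d\ge2$ and $\beta\in(0,\infty]$, and put $\alpha=\min\{\beta,1\}$. Let $\cC$ be the space of $C^\beta$ maps $M\to GL(d,\R)$ with the $C^\beta$ topology. It is a Baire space.

\subsection{Lyapunov exponents}
Under our hypotheses $\mu$ is ergodic (Proposition \ref{p.unique}), so the exponents of $A\in\cC$ are constants. The sums
\[
\Sigma_p=\lambda_1+\dots+\lambda_p=\inf_n\frac1n\int\log\|\wedge^pA^n\|\,d\mu
\]
are upper semicontinuous on $\cC$. We call $p$ a \emph{gap index} if $\lambda_p>\lambda_{p+1}$. In that case $F^u_p(x)$ is the sum of the Oseledets subspaces with exponent at least $\lambda_p$, and $F^s_p(x)$ is the sum of the others.

\subsection{Partial hyperbolicity}
We assume that there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with positive dimensions $\ds,\dc,\du$ and a constant $\chi>0$ such that
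\[
\|Df\,v^s\|\le e^{-\chi}\min\{1,\|Df\,v^c\|\},\qquad \|Df\,v^u\|\ge e^{\chi}\max\{1,\|Df\,v^c\|\}
\]
for all unit vectors $v^*\in E^*_x$. The bundles $E^s$ and $E^u$ are tangent to foliations $\cW^s$ and $\cW^u$. A \emph{leg} is a pair of points in one leaf of $\cW^s$ or $\cW^u$ at leaf distance at most $1$. The map $f$ is \emph{accessible} if any two points are joined by a finite chain of legs.

Let $\theta\in(0,1]$ be a H\"older exponent of the splitting and let $\Lambda=\log\max\|Df^{\pm1}\|$. We say that the center is \emph{almost conformal} if
\[
b(f):=\lim_{n\to\infty}\frac1n\log\max_x\|Df^n|E^c_x\|\,\|(Df^n|E^c_x)^{-1}\|<\frac{\theta\chi^2}{100\Lambda}.
\]
This is automatic when $\dc=1$. The condition is $C^1$-open among $C^2$ diffeomorphisms, because $b$ is upper semicontinuous and $\theta,\chi,\Lambda$ can be controlled locally uniformly.

\subsection{Fiber-bunched cocycles}
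Let $\cB\subset\cC$ be the open set of \emph{fiber-bunched} cocycles, those for which
\[
\|A(x)\|\,\|A(x)^{-1}\|\max\{\|Df|E^s_x\|,\|(Df|E^u_x)^{-1}\|\}^\alpha<1\quad\text{for all }x .
\]

\subsection{Main results}

\begin{ltheorem}\label{t.A}
Let $f$ be a $C^2$ volume preserving, accessible, partially hyperbolic diffeomorphism with almost conformal center. Then the cocycles with simple Lyapunov spectrum contain an open and dense subset of $\cB$.
\end{ltheorem}

\begin{ltheorem}\label{t.B}
For $f$ as in Theorem \ref{t.A}, the cocycles with $\lambda_1>\lambda_d$ contain an open and dense subset of $\cC$.
\end{ltheorem}

Both theorems also hold in $SL(d,\R)$. Indeed, the cocycles with positive determinant form the product of the space of $SL(d,\R)$-cocycles with a space of positive functions, and the second factor affects neither the gaps nor fiber bunching.

Our condition on the center is more restrictive than the center bunching of \cite{BW,ASV} when $\dc\ge2$. We do not prove the following.

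\begin{conjecture}
Theorems \ref{t.A} and \ref{t.B} hold for every volume preserving, accessible, center-bunched $f$.
\end{conjecture}

\section{Preliminary results}

From now on $f$ is as in Theorem \ref{t.A}, and $M$ is isometrically embedded in some $\R^D$. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such a factor. Every statement has a counterpart for $f^{-1}$, which we use freely. We write $gm$ for the image of a measure $m$ under the projective action of $g$.

\subsection{Holonomies and $u$-states}
We use four standard facts.

\begin{enumerate}
\item[(F1)] Any two points are joined by a bounded number of legs \cite[Lemma 4.5]{Wi}.

\item[(F2)] There is a measurable partition $\xi^s$ into subsets of stable leaves of leaf diameter at most $1$ such that $f(\xi^s(x))\subset\xi^s(fx)$, the partitions $f^n\xi^s$ increase to the partition into points, and $\bigcup_nf^{-n}\xi^s(f^nx)=\cW^s(x)$ almost surely \cite{LS,Ya}. Likewise for $\xi^u$. The conditional measures $\mu^s_x,\mu^u_x$ have bounded densities. So they give mass at most $K(x)r$ to every ball of radius $r$, with $K(x)<\infty$ almost surely.

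\item[(F3)] If $A\in\cB$ and $y\in\cW^u(x)$, then $H_{xy}=\lim_nA^n(f^{-n}y)A^{-n}(x)$ exists. It satisfies $H_{yz}H_{xy}=H_{xz}$ and $A(y)H_{xy}=H_{fx,fy}A(x)$. On legs it is continuous in $(x,y,A)$, and the convergence is exponential, locally uniformly in $A$ \cite[Section 3]{ASV}.

\item[(F4)] Let $F(x,V)=(fx,A(x)V)$ act on $M\times\Gr(p,d)$. The sets $\{(y,H_{xy}V):y\in\cW^u(x)\}$ are the \emph{lifted leaves}, and we measure them by the volume of $\cW^u$. A \emph{$u$-state} is an $F$-invariant probability with absolutely continuous conditional measures on lifted leaves. For $p=0$ no cocycle is involved and these are the Gibbs $u$-states of $f$, among them $\mu$. The conditional densities of a $u$-state are given by a formula that depends only on $f$, and their logarithms are uniformly $\theta$-H\"older along leaves. The $u$-states form a compact convex set. It contains every limit, as $n_i\to\infty$, of averages of the first $n_i$ iterates of normalized volumes on lifted balls $D_i$ of fixed radius. See \cite[Section 11.2]{BDV}. The proofs there use only backward contraction and bounded distortion along leaves, so they apply to lifted leaves. In particular, a $u$-state $m$ projecting to $\mu$ satisfies $H_{xy}m_x=m_y$ for almost every pair $x,y$ in an atom of $\xi^u$.
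\end{enumerate}

\subsection{Boxes and accessibility}
Fix $b$ with $b(f)<b<\theta\chi^2/(100\Lambda)$. For small $\rho>0$ put
\[
\tau=\frac{\chi}{4\Lambda},\qquad \sigma=\frac{\theta\tau}{10},\qquad \delta=\rho^\sigma,\qquad \ell=|\log\rho| .
\]
Then
\begin{equation}\label{e.ecc}
\|Df^j|E^c_x\|\,\|(Df^j|E^c_x)^{-1}\|\le Ce^{bj}\le C\rho^{-4\sigma/5}\qquad\text{for }0\le j\le2\ell/\chi .
\end{equation}

For centered ellipsoids $U^*\subset E^*_x$ define the \emph{box} $[x;U^s,U^c,U^u]=\exp_x(U^s+U^c+U^u)$. A \emph{frame} at $x$ is an isomorphism $L\colon\R^{\dc}\to E^c_x$. We let $Q(x,L)$ be the box in which $U^c$ is the $L$-image of the unit ball and $U^s,U^u$ are balls of radius $\|L\|$. The frame is \emph{admissible} if $\|L\|\le\rho^{\tau/2}$ and $\|L\|\|L^{-1}\|\le\rho^{-\sigma}$. It is a \emph{$\rho$-frame} if $\|L\|\le\rho\ell$ and $\|L^{-1}\|\le\ell/\rho$. We fix a measurable family of isometric frames $I_x$.

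Let $L$ be admissible and $R=\|L\|$. In the chart $\exp_x$, on a ball of radius $CR$, the map $f$ is linear up to an error $CR^2$. Stable and unstable plaques are graphs of slope at most $CR^\theta$ over $E^s_x$ and $E^u_x$. We will repeatedly use that
\begin{equation}\label{e.small}
CR^{1+\theta}\le C\rho^{5\sigma}R\ll\delta\cdot(\text{least semi-axis of }Q(x,L)).
\end{equation}

Let $\nu$ be a Gibbs $u$-state for both $f$ and $f^{-1}$, for instance $\nu=\mu$. Write $\av{\psi}_Q=\mu(Q)^{-1}\int_Q\psi\,d\nu$.

\begin{lemma}\label{l.step}
Let $\psi\colon M\to[0,1]$, $G\subset M$ and $\eta\ge0$ be such that $|\psi(z)-\psi(z')|\le\eta$ for every leg $(z,z')$ of length at most $\rho^{\tau/3}$ with $z,z'\in G$. If $\rho$ is small and $L$ is admissible, then
\[
\av{\psi\circ f}_{Q(x,L)}\le(1+C\delta)\av{\psi}_{Q(fx,(1+\delta)^3Df\,L)}+C\av{\eta+1_{G^c}}_{Q(fx,C\,Df\,L)} .
\]
\end{lemma}

\begin{proof}
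Let $Q_1=[fx;U^s,U^c,U^u]$ be the box whose ellipsoids are the $Df$-images of those of $Q(x,L)$, dilated by $1+\delta$. By \eqref{e.small} it contains $fQ(x,L)$, and $\mu(Q_1)=(1+O(\delta))\mu(Q(x,L))$. Hence $\av{\psi\circ f}_{Q(x,L)}\le(1+C\delta)\av\psi_{Q_1}$.

Let $V^u\subset E^u_{fx}$ be the ball of radius $(1+\delta)^2\|Df\,L\|$, and put $Q_2=[fx;(1+\delta)U^s,(1+\delta)U^c,V^u]$. If an unstable plaque $P$ meets $Q_1$, then its part $P'$ over $V^u$ lies in $Q_2$, again by \eqref{e.small}. By (F4) the conditional measure satisfies
\[
\nu_P(P\cap Q_1)\le(1+C\delta)\,|U^u|\,|V^u|^{-1}\,\nu_P(P').
\]
For $z\in P\cap Q_1$ and $z'\in P'$ we have $\psi(z)\le\psi(z')+\eta+1_{G^c}(z)+1_{G^c}(z')$. Average over $z'$, then integrate over $z$ and $P$. Since $\mu(Q_2)/\mu(Q_1)=(1+O(\delta))|V^u|/|U^u|$, we get
\[
\av\psi_{Q_1}\le\av{1_{G^c}}_{Q_1}+(1+C\delta)\av{\psi+\eta+1_{G^c}}_{Q_2}.
\]
The same argument along stable plaques leads from $Q_2$ to $Q(fx,(1+\delta)^3Df\,L)$. All three boxes lie in $Q(fx,C\,Df\,L)$ and have volume comparable to it.
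\end{proof}

\begin{lemma}\label{l.leg}
There is $K_0$ with the following property for small $\rho$. To every stable leg $(x,y)$ and $\rho$-frame $L$ at $x$ one can measurably assign an integer $n\in[\ell/(2\Lambda),2\ell/\chi]$ and a frame $L_{xy}$ at $y$, with $\|(L_{xy}L^{-1})^{\pm1}\|\le K_0$, such that the following hold. Write $x_j=f^jx$, $y_j=f^jy$, $L_j=Df^jL$ and $L'_j=Df^jL_{xy}$.
\begin{enumerate}
\item[(a)] For $0\le j\le n$ the frames $L_j,L_j'$ are admissible and have norm at most $\rho^{\tau-\sigma}$.
\item[(b)] $\dist(x_n,y_n)\le\rho^\tau$ and $Q(x_n,L_n)\subset Q(y_n,(1+\delta)L'_n)$. The volumes of these two boxes have ratio $1+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j=\prod_{i<j}\|Df|E^s_{x_i}\|\le e^{-\chi j}$. By bounded distortion, $\dist(x_j,y_j)\le Ca_j$. At each step $\|L_j\|/a_j$ is multiplied by a factor in $[e^\chi,e^{2\Lambda}]$. Let $n$ be the first time this ratio reaches $\rho^{-\tau}$. Then $n$ lies in the stated interval, and for $j\le n$
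\[
\|L_j\|\le\min\{\rho\ell e^{\Lambda j},\,C\rho^{-\tau}e^{-\chi j}\}\le C\rho^\tau,
\]
as one sees by separating the cases $j\le\ell/(2\Lambda)$ and $j\ge\ell/(2\Lambda)$.

Let $P_j\colon E^c_{x_j}\to E^c_{y_j}$ be the orthogonal projection in $\R^D$, and let $T_j=(Df^j|E^c_y)^{-1}P_j\,Df^j|E^c_x$. The determinants of $Df^j|E^c_x$ and $Df^j|E^c_y$ are comparable. With \eqref{e.ecc} this gives $\|T_{j+1}-T_j\|\le Ce^{(2b-\theta\chi)j}$. So $T_n$ is bounded, and since $|\det T_n|\asymp1$, so is its inverse. Put $L_{xy}=T_nL$.

Then $\|L'_j\|\le C\ell^2e^{bj}\|L_j\|$, and (a) follows from \eqref{e.ecc}. For (b), note that $L'_n=P_nL_n$. Put $R=\|L_n\|$. The centers of the two boxes are at distance at most $C\rho^\tau R$, the splittings there differ by at most $C\rho^{\theta\tau}$, and the change of chart is affine up to $CR^2$. Each of these moves points by at most $C\rho^{5\sigma}R$, so \eqref{e.small} applies.
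\end{proof}

The next statement is a version for measures of the density point argument of \cite{BW}. It is the only place where accessibility is used.

\begin{proposition}\label{p.unique}
The measure $\mu$ is ergodic, and it is the only Gibbs $u$-state of $f$ that is also a Gibbs $u$-state of $f^{-1}$.
\end{proposition}

\begin{proof}
Let $\nu$ be such a measure and $(x,y)$ a stable leg. Start with $L=\rho I_x$. Apply Lemma \ref{l.step} with $\psi=1$, $G=M$, $\eta=0$ along $x_0,\dots,x_n$. Then apply Lemma \ref{l.leg}(b), and then Lemma \ref{l.step} for $f^{-1}$ along $y_n,\dots,y_0$. Since $(1+C\delta)^n\to1$ as $\rho\to0$, we obtain
\[
\nu(B(x,\rho))\le C\nu(B(y,C\rho))\quad\text{for all small }\rho .
\]
The same holds for unstable legs, and by (F1) for all $x,y\in M$. Integrating over $y$, and then over $x$, with respect to $\mu$ gives $\nu(B(x,\rho))\asymp\rho^{\dim M}$. So $\nu$ is equivalent to $\mu$. This applies to the normalized restriction of $\mu$ to any invariant set of positive measure. Hence $\mu$ is ergodic and $\nu=\mu$.
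\end{proof}

Iterated boxes may be eccentric. The following lemma shows that they still sample the volume fairly. Put
\[
R_i(x)=\rho\ell^2\|Df^i|E^c_x\|,\qquad Q_j(x)=Q(f^jx,\rho\ell^2Df^jI_x),
\]
and let $X_j$ be the set of $x$ such that $R_i(x)\le\rho^{\tau/2}$ for all $0\le i\le j$.

\begin{lemma}\label{l.sample}
If $\rho$ is small, $0\le j\le2\ell/\chi$ and $S\subset M$ is measurable, then
\[
\int_{X_j}\frac{\mu(S\cap Q_j(x))}{\mu(Q_j(x))}\,d\mu(x)\le C\mu(S)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the maximal function of $1_S$ over stable balls of radius at most $1$. The $L^2$ maximal inequality on leaves and absolute continuity give $\int\Psi\,d\mu\le C\mu(S)^{1/2}$. Put $J^*(x)=|\det Df^j|E^*_x|$, so that $J^sJ^cJ^u\asymp1$. For a large constant $C_0$ define
\[
O(x)=\{z:\dist(f^iz,f^ix)\le C_0R_i(x),\ 0\le i\le j\},\qquad v(x)=R_0^{\ds+\dc}R_j(x)^{\du}/J^u(x).
\]

Let $x\in X_j$ and $z\in O(x)$. Along the two orbits, the restrictions of $Df$ to each $E^*$ differ by $O(\rho^{5\sigma})$. Hence $J^*(z)\asymp J^*(x)$. Also $R_i(z)\asymp R_i(x)$, because by \eqref{e.ecc} the two center products differ by a product of $i$ factors $I+O(\rho^{4\sigma})$. Thus $\{x\in X_j:z\in O(x)\}$ lies in a set defined like $O(z)$ with a larger constant. That set is contained in $B(z,CR_0)$ and meets each unstable plaque in volume at most $CR_j(z)^{\du}/J^u(z)$. So its measure is at most $Cv(z)$, and
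\begin{equation}\label{e.overlap}
\int_{X_j}1_{O(x)}(z)\,v(x)^{-1}\,d\mu(x)\le C\quad\text{for every }z .
\end{equation}

Now fix $x\in X_j$ and $z_j\in Q_j(x)$. Define $z_{i-1}$ by sliding $f^{-1}z_i$ along its stable plaque until its $E^s$-coordinate in the chart at $f^{i-1}x$ vanishes. By \eqref{e.small} and domination, $z_i$ lies in $Q_i(x)$ dilated by $(1+\delta)^{2(j-i)}$, and each slide has length at most $CR_{i-1}$. Domination also shows that the leaf distance from $f^iz_0$ to $z_i$ is at most $\sum_{k<i}Ce^{-\chi(i-k)}R_i\le CR_i$. If $C_0$ is large, $O(x)$ therefore contains the stable ball of radius $R_0$ about $z_0$.

It follows that each stable plaque $P$ of radius $CR_j$ through $Q_j(x)$ meets $f^jO(x)$ in volume at least $cR_0^{\ds}J^s(x)$. On $P$ we have $\Psi\ge cR_j^{-\ds}\operatorname{vol}_P(S\cap P)$. Integrating over plaques and using $\mu(Q_j(x))\asymp R_j^{\ds+\du}R_0^{\dc}J^c(x)$, we get
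\[
\frac{\mu(S\cap Q_j(x))}{\mu(Q_j(x))}\le\frac{C}{v(x)}\int_{O(x)}\Psi\circ f^j\,d\mu .
\]
Now integrate over $X_j$ and use \eqref{e.overlap}.
\end{proof}

\subsection{Large deviations}
The next lemma is of a known type, compare \cite{Do,CYZ}. A measurable section $V$ of $M\times\Gr(p,d)$ is \emph{$u$-invariant} if $H_{xy}V(x)=V(y)$ for all $x,y$ in a set of full measure that lie in the same unstable leaf. An example is $F^u_p$. We call a sequence of sets \emph{exponentially small} if their measures are at most $Ce^{-cn}$.

\begin{lemma}\label{l.LD}
Let $V$ be $u$-invariant and let $\mathcal N$ be a weak$^*$ neighborhood of the set of $u$-states projecting to $\mu$. Then $\frac1n\sum_{j<n}\delta_{F^j(x,V(x))}\in\mathcal N$ outside an exponentially small set of $x$. In particular, taking $p=0$, the Birkhoff averages of continuous functions on $M$ satisfy exponential large deviation bounds.
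\end{lemma}

\begin{proof}
First let $\mathcal N$ be a neighborhood of the set of \emph{all} $u$-states. By compactness and the Hahn--Banach theorem, it suffices to take a continuous $\varphi$ with $\int\varphi\,dm<-2$ for all $u$-states, and to show that its Birkhoff sums $\varphi_n$ are positive only on an exponentially small set.

The relative volume of $\{\varphi_n>-n\}$ in lifted balls of radius $2$ tends to zero uniformly. Otherwise, averaging the iterates of these subsets would give an invariant probability $m'$ with $\int\varphi\,dm'\ge-1$, dominated by a multiple of a $u$-state. But then $m'$ would be a $u$-state.

Let $t=T/n_0$ and $Z_n=\sup_D\int_De^{t\varphi_n}$, the supremum being over lifted unit balls. Cover $F^{n_0}D$ by unit balls with bounded multiplicity. Their preimages lie in the doubled ball $2D$. On each preimage the distortion is bounded and $\varphi_{n_0}$ varies by $o(n_0)$. Hence, for fixed $T$ and $n_0\to\infty$,
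\[
Z_{n+n_0}\le Ce^{o(1)}Z_n\sup_D\int_{2D}e^{t\varphi_{n_0}}\le C\big(e^{-T}+o(1)\big)Z_n .
\]
Choose $T$ and then $n_0$ so that the last factor is at most $1/2$. Then $Z_n\le Ce^{-cn}$. Markov's inequality and integration over plaques give the claim.

Apply this with $p=0$ to $f$ and to $f^{-1}$. Since $\mu$ is invariant, outside an exponentially small set the empirical measure of $x$ is close to the Gibbs $u$-states of both maps. By compactness and Proposition \ref{p.unique}, it is close to $\mu$. Finally, a measure that is close to a $u$-state and has projection close to $\mu$ is close to a $u$-state projecting to $\mu$, again by compactness.
\end{proof}

\subsection{Regular splittings and their holonomies}
Fix $\lambda\in\R$, $\gamma>0$ and $0<\eps<\frac14\min\{\gamma,\alpha\chi\}$. Consider a sequence of matrices $(A_j)_{j\in\mathbb Z}$, bounded together with their inverses, with products $A^n$. We say that it is \emph{$T$-regular} with respect to complementary projections $\pi^+,\pi,\pi^-$ if for all $n\ge0$
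\begin{equation}\label{e.reg}
\begin{aligned}
\|A^n\pi\|&\le Te^{(\lambda+\eps)n},&\qquad\|\pi(A^n)^{-1}\|&\le Te^{(-\lambda+\eps)n},\\
\|A^n\pi^-\|&\le Te^{(\lambda-\gamma)n},&\|\pi^+(A^n)^{-1}\|&\le Te^{(-\lambda-\gamma)n},
\end{aligned}
\end{equation}
and the same holds with $A^n,\lambda,\pi^\pm$ replaced by $A^{-n},-\lambda,\pi^\mp$.

\begin{lemma}\label{l.stab}
Let $(A_j)$ and $(A'_j)$ be $T$-regular with respect to $\pi^\pm,\pi$ and $\pi'^\pm,\pi'$. The following hold with $C$ independent of $T$ and $\eps$.
\begin{enumerate}
\item[(a)] If $\|A_j-A'_j\|\le\eta$ for $0\le j\le n$, then $\|\pi^+\pi'\|+\|\pi\pi'^-\|\le CT^2(e^{-\gamma n/2}+\eta e^{Cn})$. If the hypothesis holds for $|j|\le n$, then $\|\pi-\pi'\|$ obeys the same bound.
\item[(b)] If $\|A_j-A'_j\|\le\eta e^{-\alpha\chi j}$ for $j\ge0$, then $h_n=\pi'(A'^n)^{-1}A^n\pi$ converges to a limit $h$, and $\|h-h_n\|\le CT^2\eta e^{-\alpha\chi n/2}$.
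\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\pi^+\pi'=\pi^+(A^n)^{-1}\cdot A^n\pi'$ and $\pi\pi'^-=\pi(A^n)^{-1}\cdot A^n\pi'^-$, and replace $A^n$ by $A'^n$ in the second factors. Negative times bound $\pi^-\pi'$ and $\pi\pi'^+$ in the same way, and $\pi'-\pi=(\pi^++\pi^-)\pi'-\pi(\pi'^++\pi'^-)$. For (b), use $h_{n+1}-h_n=\pi'(A'^{n+1})^{-1}(A_n-A'_n)A^n\pi$.
\end{proof}

Let $E(x)$ be the Oseledets subspace of $A\in\cC$ with exponent $\lambda$. Let $\pi^+(x),\pi(x),\pi^-(x)$ be the Oseledets projections onto the faster subspaces, onto $E(x)$, and onto the slower subspaces. Let $T_\eps(x)$ be the least $T$ for which $(A(f^jx))_j$ is $T$-regular. We call $E$ \emph{tame} if, for some $\gamma>0$ and every small $\eps$, some positive power of $T_\eps$ is integrable.

For $y\in\cW^s(x)$, Lemma \ref{l.stab}(b) defines the holonomy
\[
h_{xy}=\lim_{n\to+\infty}\pi(y)A^n(y)^{-1}A^n(x)\pi(x).
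\]
For $y\in\cW^u(x)$ we let $n\to-\infty$ instead. No bunching is needed here, as in \cite{Vi}. Clearly $h_{xx}=\pi(x)$ and $A(y)h_{xy}=h_{fx,fy}A(x)$.

We use the invariance principle of Ledrappier \cite{Le} in the following form. \emph{Let $\tilde A\colon M\to GL(k,\R)$ be constant on atoms of $\xi^s$, with $\log\|\tilde A^{\pm1}\|$ integrable and all Lyapunov exponents equal. Then every invariant probability on $M\times\PP^{k-1}$ that projects to $\mu$ has a disintegration that is constant on atoms of $\xi^s$.}

\begin{lemma}\label{l.inv}
Let $E$ be tame. There are an invariant set $M_0$ of full measure and a measurable family of probabilities $m_x$ on $\PP(E(x))$ such that $A(x)m_x=m_{fx}$ and
\[
h_{yz}h_{xy}=h_{xz},\qquad h_{xy}m_x=m_y
\]
whenever $x,y,z\in M_0$ lie in one stable leaf or in one unstable leaf.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma we may assume $T_\eps(f^nx)=e^{o(|n|)}$ on $M_0$, for a sequence of $\eps$ tending to zero. For $x,y,z$ in a stable leaf, $h_{xz}-h_{yz}h_{xy}$ is the limit of
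\[
\pi(z)A^n(z)^{-1}\cdot\pi(f^nz)\big(\pi^+(f^ny)+\pi^-(f^ny)\big)\pi(f^nx)\cdot A^n(x)\pi(x).
\]
Apply Lemma \ref{l.stab}(a) at time $n$, on a window whose length is a small multiple of $n$. It bounds the middle factor by $e^{-cn}$, with $c$ independent of $\eps$. The outer factors contribute at most $Ce^{2\eps n}$. So the limit is zero. In particular $h_{xy}\colon E(x)\to E(y)$ is invertible.

Let $(m_x)$ be the disintegration of any invariant probability on the bundle $\PP(E)$ that projects to $\mu$. Choose measurably a point $s(x)\in\xi^s(x)\cap M_0$, depending only on the atom, with $\log T_\eps(s(x))\le\int\log T_\eps\,d\mu^s_x$. Let $k=\dim E$, identify $E(s(x))$ isometrically with $\R^k$, and put $\Phi(x)=h_{s(x)x}$. By Lemma \ref{l.stab}(b), $\log\|\Phi^{\pm1}\|$ is integrable. The cocycle
\[
\Phi(fx)^{-1}A(x)\Phi(x)=h_{f(s(x)),\,s(fx)}A(s(x))
\]
is constant on atoms and has a single exponent. Ledrappier's theorem gives $h_{xy}m_x=m_y$ within atoms, after shrinking $M_0$. By (F2) and equivariance, this extends to entire stable leaves. The same family is invariant along unstable leaves by symmetry.
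\end{proof}

\subsection{Transport of local averages}
We give $\PP^{d-1}$ the sine distance, and write $W$ for the Wasserstein $1$-distance. The projective action of a linear isomorphism $g$ is $(\|g\|\|g^{-1}\|)^2$-Lipschitz.

\begin{proposition}\label{p.transport}
Let $E$ be tame and fix a small $\eps$. There is $\kappa\in(0,1)$ such that for all small $\rho$ there are a set $G_\rho$ with $\mu(G_\rho)\ge1-\rho^\kappa$ and probabilities $\bar m(x,L)$ on $\PP(E(x))$ with the following properties.
\begin{enumerate}
\item[(i)] $T_\eps\le1/\rho$ on $G_\rho$.
\item[(ii)] If $x,y\in G_\rho$ form a leg and $L$ is a $\rho$-frame at $x$, then
\[
W\big(h_{xy}\bar m(x,L),\,\bar m(y,L_{xy})\big)\le\rho^\kappa .
\]
\item[(iii)] If $L,L'$ are $\rho$-frames at $x,x'\in G_\rho$ with $|x-x'|\le\rho^2$ and $\|L-L'\|\le\rho^2$, then $W(\bar m(x,L),\bar m(x',L'))\le\rho^\kappa$.
\end{enumerate}
\end{proposition}

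\begin{proof}
Let $G=\{z\in M_0:T_\eps(z)\le\rho^{-a}\}$, where $a\in(0,1)$. Let $z,z'\in G$ be at distance at most $\rho^{\tau/3}$. The matrices along their orbits differ by at most $C\rho^{\alpha\tau/3}e^{\Lambda|j|}$ at time $j$. Lemma \ref{l.stab}(a), with $n$ a small multiple of $\ell$, gives $\|\pi(z)-\pi(z')\|\le C\rho^{c-2a}$ with $c$ independent of $a$. If $(z,z')$ is a leg of length at most $\rho^{\tau/3}$, part (b) gives $\|h_{zz'}-\pi(z')\pi(z)\|\le C\rho^{\alpha\tau/3-2a}$. By tameness and Lemma \ref{l.inv}, we can thus fix $a$ and $c_1>0$ so that, for small $\rho$,
\begin{equation}\label{e.local}
\mu(G^c)\le\rho^{6c_1},\qquad\|\pi(z)-\pi(z')\|\le\rho^{c_1},\qquad W(m_z,m_{z'})\le\rho^{c_1},
\end{equation}
the last inequality holding for such legs.

Let $\eps'>0$ be a small number, to be fixed below. Let $G_\rho$ consist of the points $x$ with $T_{\eps'}(x)\le\rho^{-\eps'}$ such that, for both $f$ and $f^{-1}$ and all $0\le j\le2\ell/\chi$,
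\[
f^jx\in G,\qquad\text{and}\qquad\mu(G^c\cap Q_j(x))\le\rho^{2c_1}\mu(Q_j(x))\ \text{ if }x\in X_j .
\]
By tameness, Lemma \ref{l.sample} and Markov's inequality, $\mu(G_\rho^c)$ is at most a positive power of $\rho$. Property (i) is clear. Define
\[
\tilde m(x,L)=\frac1{\mu(Q(x,L))}\int_{Q(x,L)}m_z\,d\mu(z),
\]
and let $\bar m(x,L)$ be its image under a Borel nearest point map $\PP^{d-1}\to\PP(E(x))$.

We prove (ii) for a stable leg, in the notation of Lemma \ref{l.leg}. For $j\le n$ we have $x\in X_j$. The box $Q(x_j,CL_j)$ lies in $Q_j(x)$, and $Q(x_j,L_j)$ occupies a fraction at least $\ell^{-C}$ of $Q_j(x)$. So $G^c$ has relative measure at most $\rho^{c_1}$ in both boxes. By \eqref{e.local}, $\bar m(x_j,L_j)$ is $C\rho^{c_1}$-close to $\tilde m(x_j,L_j)$. The same holds along the orbit of $y$.

Let $\phi\colon\PP^{d-1}\to[0,1]$ be $1$-Lipschitz. Apply Lemma \ref{l.step} with $\nu=\mu$ and $\eta=\rho^{c_1}$ to $\psi(z)=\int\phi\,dm_z$ and to $1-\psi$. For $z\in Q(x_j,L_j)$ we have
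\[
\psi(fz)=\int\phi\circ A(z)\,dm_z=\int\phi\circ A(x_j)\,dm_z+O(\rho^{\alpha\tau/2}).
\]
Dilating a box by $(1+\delta)^3$ changes $\mu$-averages of $\psi$ by $O(\delta)$. By Kantorovich duality there is $c_2>0$, independent of $\eps'$, such that
\[
W\big(A(x_j)\bar m(x_j,L_j),\,\bar m(x_{j+1},L_{j+1})\big)\le\rho^{c_2}\qquad(0\le j<n),
\]
and likewise along the orbit of $y$. By Lemma \ref{l.leg}(b) and \eqref{e.local}, we may also assume
\[
W\big(\pi(y_n)\bar m(x_n,L_n),\,\bar m(y_n,L'_n)\big)\le\rho^{c_2}.
\]

By \eqref{e.reg} with $\eps'$, the cocycle maps between any two of the spaces $\PP(E(x_j))$, $j\le n$, are $\rho^{-C\eps'}$-Lipschitz, with $C$ independent of $\eps'$. The same holds for $y$. Push the estimates forward to time $n$, add them, and pull back along the orbit of $y$. With $h_n=A^n(y)^{-1}\pi(y_n)A^n(x)\pi(x)$, this gives
\[
W\big(h_n\bar m(x,L),\,\bar m(y,L_{xy})\big)\le Cn\rho^{c_2-C\eps'}.
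\]
Finally, Lemma \ref{l.stab}(b) gives $\|h_{yx}\|\le C\rho^{-2\eps'}$ and $\|h_{xy}-h_n\|\le C\rho^{\alpha\chi/(4\Lambda)-2\eps'}$. Choosing $\eps'$ small, and then $\kappa$, proves (ii).

In (iii), the two boxes have semi-axes in $[\rho/\ell,\rho\ell]$, and they differ by displacements of size at most $C\ell^2(\rho^2+\rho^{1+2\theta})$. So their symmetric difference has relative measure at most a positive power of $\rho$. The case $j=0$ above compares $\bar m$ with $\tilde m$, and (iii) follows.
\end{proof}

\section{Proof of the main results}

For small $r>0$, divide $\R^D$ into cubical \emph{cells} of diameter $r$. For each cell $Q$ meeting $M$, take a smooth function $\phi_Q$ equal to $1$ on $Q$ and to $0$ outside its $r$-neighborhood, with derivatives of order $i$ bounded by $C_ir^{-i}$. Given $A\in\cC$ and a neighborhood $\cU$ of $A$, there is an integer $q_0$ with the following property. If $t=r^{q_0}$ and the matrices $Y_Q$ are bounded independently of $r$, then
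\begin{equation}\label{e.pert}
A\cdot\Big(I+t\sum_Q\phi_QY_Q\Big)\in\cU\quad\text{for all small }r .
\end{equation}
In Lemma \ref{l.return}, in the perturbation argument of Lemma \ref{l.sharp}, and in Sections \ref{ss.paths} and \ref{ss.exclude}, we put $n=\lceil\log^2r\rceil$. Thus $e^{-cn}$ is smaller than every power of $r$, while $n$ is smaller than every negative power of $r$.

\begin{lemma}\label{l.return}
The measure of $\{x:|f^lx-x|\le2r\text{ for some }0<|l|\le n\}$ tends to $0$ with $r$.
\end{lemma}

\begin{proof}
By Pesin's formula, $\mu$ has positive entropy. Take a finite partition with piecewise smooth boundaries and positive entropy. By the Borel--Cantelli lemma, for almost every $x$ and large $j$, the ball $B(x,e^{-2\Lambda j})$ lies in the cylinder of length $j$ containing $x$. By the theorem of Ornstein and Weiss \cite{OW}, the return time of $x$ to this cylinder is at least $e^{cj}$ for large $j$. So the return time to $B(x,Cr)$ is at least $r^{-c}$ for small $r$. The same holds for $f^{-1}$.
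\end{proof}

\subsection{Typical cocycles are tame}
Call $A\in\cB$ \emph{sharp} if, for each gap index $p$, every $u$-state on $M\times\Gr(p,d)$ projecting to $\mu$ gives zero mass to $\{(x,V):V\cap F^s_p(x)\ne0\}$, and the inverse cocycle over $f^{-1}$ has the same property.

\begin{lemma}\label{l.sharp}
The sharp cocycles form a residual subset of $\cB$.
\end{lemma}

\begin{proof}
By symmetry we consider only the first condition. Let $q=\dim\wedge^p\R^d$. Choose $x$ according to $\mu$, and then $y_1,\dots,y_q$ independently according to $\mu^u_x$. Suppose that a $u$-state gives mass $a>0$ to the set above. Since $H_{xy_i}m_x=m_{y_i}$, Jensen's inequality shows that with probability at least $a^q$ there is $V$ such that every $H_{xy_i}V$ meets $F^s_p(y_i)$. The volume growth of such a subspace is at most $\Sigma_p-(\lambda_p-\lambda_{p+1})$. Hence there are positive rationals $a',c'$ and an integer $n_0$ such that, for every $n\ge n_0$, the event
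\begin{equation}\label{e.event}
\exists\,v,\ \|v\|=1:\quad\|\wedge^p(A^n(y_i)H_{xy_i})v\|\le e^{-c'n}\|\wedge^pA^n(y_i)\|\quad\text{for all }i
\end{equation}
has probability at least $a'$. For fixed $p,a',c',n_0$, the cocycles with this property form a closed set by (F3). It remains to see that this set has empty interior.

Suppose it contains a neighborhood $\cU$ of $A$. Let $B$ be the cocycle \eqref{e.pert}, with the $Y_Q$ independent and uniform in the unit ball, and take $n=\lceil\log^2r\rceil$. By (F2) and Lemma \ref{l.return}, with probability tending to $1$ each $y_i$ is farther than $2r$ from all other points $f^lx$ and $f^ly_{i'}$ with $|l|\le n$. Fix such a tuple. Fix all the $Y_Q$ except the matrices $Y_1,\dots,Y_q$ attached to the cells of $y_1,\dots,y_q$. Then $B(y_i)=A(y_i)g_i$, where $g_i=g_i^0+tY_i$ and $g_i^0$ is fixed. The matrices
\[
U_i=\wedge^p\big(B^{n-1}(fy_i)A(y_i)\big),\qquad K_i=\wedge^p\big(B^n(f^{-n}y_i)B^{-n}(x)\big)
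\]
are fixed as well. By (F3), $K_i$ is $Ce^{-cn}$-close to $\wedge^pH_{xy_i}$, so it stays in a compact set of invertible matrices.

Choose unit covectors $\zeta_i$ with $|\zeta_i(w)|\le\|U_iw\|/\|U_i\|$ for all $w$. Let $P(g_1,\dots,g_q)$ be the determinant of the $q$ covectors $\zeta_i\circ\wedge^pg_i\circ K_i$. If \eqref{e.event} holds for $B$, then $|P|\le Ce^{-cn}$. On the other hand, $\wedge^p\R^d$ is an irreducible representation, so the $g_i$ can be chosen successively to make these covectors independent. Thus $P$ is a nonzero polynomial of degree at most $pq$. By compactness its largest coefficient is at least $c$. As a polynomial in $Y_1,\dots,Y_q$, it therefore has a coefficient of size at least $ct^{pq}$. The Remez inequality \cite{BG} bounds the probability of $|P|\le Ce^{-cn}$ by $C(e^{-cn}t^{-pq})^{1/(pq)}$, which tends to $0$. By Fubini's theorem, for small $r$ some $B\in\cU$ gives \eqref{e.event} probability less than $a'$, a contradiction.
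\end{proof}

The passage from large deviations to tail bounds in the next lemma is in the spirit of Gou\"ezel and Stoyanov \cite{GS}.

\begin{lemma}\label{l.tame}
If $A\in\cB$ is sharp, then all its Oseledets subspaces are tame. If $A\in\cC$ has $\lambda_1=\lambda_d$, then $E=\R^d$ is tame.
\end{lemma}

\begin{proof}
Fix a small $\eps$. For any $A\in\cC$ and any $n_0$, the function $\log\|\wedge^pA^n\|$ is bounded, up to a constant, by the Birkhoff sum of $n_0^{-1}\log\|\wedge^pA^{n_0}\|$. So Lemma \ref{l.LD} with trivial fiber gives, outside exponentially small sets,
\[
\|\wedge^pA^n(x)\|\le e^{(\Sigma_p+\eps)n}\quad(0\le p\le d),\qquad|\det A^n(x)|\ge e^{(\Sigma_d-\eps)n}.
\]
Let $A$ be sharp and $p$ a gap index. A subspace transverse to $F^s_p$ has volume growth $\Sigma_p$. So $\log|\det A(x)|_V|$ has integral $\Sigma_p$ for every $u$-state projecting to $\mu$. Apply Lemma \ref{l.LD} to $F^u_p$, and to $F^s_p$ for the inverse cocycle. Outside exponentially small sets,
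\[
|\det A^n(x)|_{F^u_p}|\ge e^{(\Sigma_p-\eps)n},\qquad|\det A^n(x)|_{F^s_p}|\le e^{(\Sigma_d-\Sigma_p+\eps)n}.
\]
Thus all these bounds hold for $n\ge N(x)$, where $N$ has an exponential tail.

Let $\bar A^n$ be the map induced on $\R^d/F^s_p$, with the conventions $F^s_0=\R^d$ and $F^s_d=0$. Its determinant $J$ is at least $e^{(\Sigma_p-2\eps)n}$ in absolute value. For $n\ge N(x)$ we get
\begin{align*}
\|A^n|_{F^s_p}\|&\le\|\wedge^{p+1}A^n\|/|J|\le e^{(\lambda_{p+1}+3\eps)n},\\
\|(\bar A^n)^{-1}\|&\le\|\wedge^{p-1}A^n\|/|J|\le e^{(-\lambda_p+3\eps)n}.
\end{align*}
Similarly $\|A^nu\|\ge e^{(\lambda_p-2\eps)n}$ for unit vectors $u\in F^u_p$. If such a $u$ is at distance $s$ from $F^s_p$, then
\[
e^{(\lambda_p-2\eps)n}\le e^{(\lambda_{p+1}+3\eps)n}+se^{Cn}.
\]
Taking $n=N(x)+C$ gives $s\ge ce^{-CN(x)}$. So all Oseledets projections have norm at most $Ce^{CN(x)}$.

Apply the two norm bounds at the indices that delimit $E$. They yield \eqref{e.reg} with $3\eps$ in place of $\eps$, with $\gamma$ half the least gap, and with $T=Ce^{CN(x)}$. Negative times are symmetric. This proves tameness. When $\lambda_1=\lambda_d$, only the indices $0$ and $d$ occur, and neither bunching nor sharpness is used.
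\end{proof}

\subsection{Almost closed $su$-paths}\label{ss.paths}
The heart of the proof is the following statement.

\begin{proposition}\label{p.main}
The cocycles having a tame Oseledets subspace of dimension at least $2$ form a meager subset of $\cC$.
\end{proposition}

Given $k\ge2$ and rational $\lambda,\gamma,\eps,\kappa,\rho_0$, let $Z$ be the set of cocycles with an Oseledets subspace $E$ of dimension $k$ for which the conclusion of Proposition \ref{p.transport} holds for all $\rho<\rho_0$. Here regularity is measured with $\lambda,\gamma,\eps$. The inequalities \eqref{e.reg} survive a small change of $\lambda$ if we increase $\eps$ and decrease $\gamma$. So countably many sets $Z$ cover the set in Proposition \ref{p.main}.

Arguing by contradiction, assume that one of them is dense in an open set $\cU$. We may suppose that the cocycles in $\cU$ are uniformly $\alpha$-H\"older and uniformly bounded, together with their inverses. Fix $A\in Z\cap\cU$, with its $E$, $\pi$, $h$ and $T_\eps$, and let $t=r^{q_0}$ be as in \eqref{e.pert}. Put
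\[
C_1=2D+2d^2q_0+1,\qquad\rho=r^{a_0},\qquad\text{where }a_0\kappa>C_1+2q_0 .
\]
Then $\rho^\kappa\le t^2$ and $\rho^\kappa=o(r^{C_1})$. Let $C_2$ be a large constant depending only on $D$ and $d$, and fix an integer $N>3a_0C_2+1$.

A \emph{random path} $w=(x_0,\dots,x_N)$ is obtained by choosing $x_0$ according to $\mu$, and then $x_{i+1}$ according to $\mu^s_{x_i}$ or $\mu^u_{x_i}$, alternately. Every corner $x_i$ has law $\mu$, and the reversed sequence is a chain of the same kind. Put $L_0=\rho I_{x_0}$ and $L_{i+1}=(L_i)_{x_ix_{i+1}}$. These are $\rho$-frames once $K_0^N\le\ell$. Let $h(w)=h_{x_{N-1}x_N}\cdots h_{x_0x_1}$.

The \emph{key} of $w$ is the cube containing $(x_N,L_N,h(w))$ in a fixed grid of cubes of diameter $\rho^2$. Paths with $\|h(w)\|>1/\rho$ receive one additional key. There are at most $\rho^{-C_2}$ keys. Now draw three paths $w^0,w^1,w^2$ with the same $x_0$ and the same key, conditionally independent given these data. Each of them has the law of a random path.

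Call a corner $z$ of the triple \emph{isolated} if $|f^lx-z|>2r$ for every corner $x$ of the three paths and every $|l|\le n$, except for the corner $z$ itself with $l=0$.

\begin{lemma}\label{l.triple}
There is $T$ such that, for all small $r$, the following holds with probability at least $1/2$. All corners satisfy $T_\eps\le T$, and for $a=1,2$ the path $w^a$ has an isolated corner $z_a$ other than its endpoints.
\end{lemma}

\begin{proof}
Choose $T$ so that, with probability at least $9/10$, both $T_\eps$ and the function $K$ of (F2) are at most $T$ at all corners. We show that the remaining requirements fail on this event with probability $o(1)$.

Consider a single path, and two indices $i\ne j$. Condition on the corners preceding $x_j$ if $i<j$, and on those following it if $i>j$. By (F2), the probability that $|f^lx_i-x_j|\le2r$ for some $|l|\le n$ is $o(1)$. Lemma \ref{l.return} covers the case $i=j$.

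Next fix $x_0$ and a key. Call a cell \emph{heavy} if, conditionally on these data, the set $\{f^lx_i:0\le i\le N,\ |l|\le n\}$ comes within $2r$ of it with probability at least $r^{1/2}$. There are at most $CNnr^{-1/2}$ heavy cells. Given only $x_0$, the probability that $x_1,\dots,x_{N-1}$ all lie in this fixed family of cells, with $K\le T$ at all corners, is at most
\[
(CTNnr^{1/2})^{N-1}\le r^{(N-1)/3}.
\]
Summing over keys gives $r^{(N-1)/3-a_0C_2}=o(1)$. So, outside an event of probability $o(1)$, the path $w^a$ has an interior corner in a cell that is not heavy for its key. Let $z_a$ be the first one. By conditional independence, the orbit segments of the other two paths come within $2r$ of $z_a$ with probability at most $2r^{1/2}$.
\end{proof}

\subsection{Excluding a multiple exponent}\label{ss.exclude}
Constants may now depend on $T$ and $N$, but not on $r$. For the triples given by Lemma \ref{l.triple}, the holonomies of $A$ along legs and their inverses are bounded, by Lemma \ref{l.stab}(b).

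\smallskip\noindent\emph{The perturbation.}
Fix two real $k\times k$ matrices $X_1,X_2$, each with $k$ distinct real eigenvalues, and with no common eigenvector. Identify $E(x_0)$ with $\R^k$ by a measurable choice of isometry. Let $u_a\colon E(x_0)\to E(z_a)$ be the holonomy along the initial part of $w^a$, and put
\[
Y_a=\pm u_aX_au_a^{-1}\pi(z_a).
\]
The sign is $+$ if the leg leaving $z_a$ is stable, and $-$ otherwise.

The matrices $Y_a$ are bounded. So there are $O(r^{-C_1+1})$ possibilities for the cells of $z_1,z_2$ together with the values of $Y_1,Y_2$ up to precision $t$. Hence there are cells $Q_1,Q_2$, matrices $\bar Y_1,\bar Y_2$, and a set $\mathcal T$ of these triples, of probability at least $r^{C_1}$, on which $z_a\in Q_a$ and $\|Y_a-\bar Y_a\|\le t$. By \eqref{e.pert},
\[
A'=A\cdot(I+t\phi_{Q_1}\bar Y_1+t\phi_{Q_2}\bar Y_2)\in\cU .
\]
Since $Z$ is dense in $\cU$, there is $B\in Z\cap\cU$ with $\|B-A'\|_{C^0}\le e^{-n^2}$. We mark its objects with the letter $B$. The probability that some corner of a triple lies outside $G^B_\rho$ is at most $(3N+1)\rho^\kappa<r^{C_1}$. We may therefore fix a triple in $\mathcal T$ all of whose corners lie in $G_\rho^B$.

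\smallskip\noindent\emph{The holonomies of $B$.}
To each corner $x$ attach the \emph{model sequence} $(A(f^lx))_l$, with one change: if $x=z_a$, replace the term $A(z_a)$ by $A(z_a)g$, where $g=I+t\bar Y_a$. Since $z_1$ and $z_2$ are isolated, the model sequence is $e^{-n^2}$-close to $(B(f^lx))_l$ for $|l|\le n$.

At $z=z_a$, let $E^\pm$ be the images of $\pi^\pm=\pi^\pm(z)$, and write $E,\pi$ for $E(z),\pi(z)$. Give the model sequence the splitting
\[
\R^d=E^+\ \oplus\ \big((E^+\oplus E)\cap g^{-1}(E\oplus E^-)\big)\ \oplus\ g^{-1}E^- ,
\]
whose middle projection is $\hat\pi=\pi+O(t)$. The inequalities \eqref{e.reg} depend, up to a constant, only on the flag $E^-\subset E\oplus E^-$, which we have pulled back by $g$. Their analogues for negative times depend only on the flag $E^+\subset E^+\oplus E$, which is unchanged. So all model sequences are $C$-regular.

The sequences of $B$ at the corners are $\rho^{-1}$-regular. By Lemma \ref{l.stab}(a), the middle projections of $B$ and of the models differ by at most $e^{-cn}$. Now truncate the limits that define the holonomies of both at a small multiple of $n$, using Lemma \ref{l.stab}(b). It follows that on each leg the holonomy of $B$ differs from that of the models by at most $e^{-cn}=o(t^2)$.

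The model holonomies are those of $A$, except on the two legs at $z$. For a neighboring corner $y$ they are
\[
\begin{array}{lll}
\text{stable leg:}&h_{zy}\,g\hat\pi\ \text{ leaving }z,&\hat\pi g^{-1}h_{yz}\ \text{ entering }z,\\[2pt]
\text{unstable leg:}&h_{zy}\,\hat\pi\ \text{ leaving }z,&\hat\pi\,h_{yz}\ \text{ entering }z .
\end{array}
\]
For instance, the first is the limit of $\pi(y)A^j(y)^{-1}A^j(z)g\hat\pi$. Here $g\hat\pi=(\pi+\pi^-)g\hat\pi$, and the term with $\pi^-$ tends to zero by \eqref{e.reg}. The other three are obtained in the same way, using that $\hat\pi g^{-1}$ vanishes on $E^-$, and that $\hat\pi$ vanishes on $E^+$ and takes values in $E^+\oplus E$.

Thus the passage through $z$ inserts the factor $\pi g\hat\pi\pi$ if the outgoing leg is stable, and $\pi\hat\pi g^{-1}\pi$ otherwise. Since $\pi$ and $\hat\pi$ are projections, $\pi(\hat\pi-\pi)\pi=-\pi(\hat\pi-\pi)^2\pi=O(t^2)$. By the choice of sign in $Y_a$, the inserted factor equals $\pi+tu_aX_au_a^{-1}\pi+O(t^2)$ in both cases. The three paths have the same key, so $h(w^a)=h(w^0)+O(\rho^2)$. Putting $X_0=0$, we conclude that
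\begin{equation}\label{e.hol}
h^B(w^a)=h(w^0)(I+tX_a)\pi(x_0)+O(t^2),\qquad a=0,1,2 .
\end{equation}

\smallskip\noindent\emph{The contradiction.}
The holonomies of $B$ along the legs are $O(t)$-close to those of $A$, so they act on the spaces $\PP(E^B)$ with bounded Lipschitz constants. Apply Proposition \ref{p.transport}(ii) to $B$ along each path, and Proposition \ref{p.transport}(iii) to the three endpoints. For $\bar m=\bar m^B(x_0,L_0)$ this gives
\[
W\big(h^B(w^a)\bar m,\,h^B(w^0)\bar m\big)\le C\rho^\kappa\le Ct^2,\qquad a=1,2 .
\]
Let $\omega_r=\pi(x_0)\bar m$, a probability on $\PP(E(x_0))=\PP^{k-1}$. Use \eqref{e.hol} and apply the inverse of $h(w^0)$ to obtain
\[
W\big((I+tX_a)\omega_r,\,\omega_r\big)\le Ct^2,\qquad a=1,2 .
\]
Test this against a smooth function $\phi$ and divide by $t$. We get $\int X_a\phi\,d\omega_r=O(t)$, where $X_a$ now denotes the induced vector field on $\PP^{k-1}$. Therefore any weak$^*$ limit $\omega$ of $\omega_r$ as $r\to0$ is invariant under both flows $e^{sX_1}$ and $e^{sX_2}$. By Poincar\'e recurrence, $\omega$ is carried by the eigendirections of $X_1$, and also by those of $X_2$. These two sets are disjoint. This contradiction proves Proposition \ref{p.main}. \qed

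\subsection{Conclusion of the proof}
The functions $\Sigma_p$ are upper semicontinuous, so their common continuity points form a residual subset of $\cC$.

By Lemmas \ref{l.sharp} and \ref{l.tame}, a residual set of cocycles in $\cB$ have only tame Oseledets subspaces. By Proposition \ref{p.main}, a residual set of cocycles in $\cB$ therefore have simple spectrum. Those that are also continuity points of all the $\Sigma_p$ are dense in $\cB$, and each of them has a neighborhood on which the spectrum is simple. This proves Theorem \ref{t.A}.

By the second part of Lemma \ref{l.tame} and Proposition \ref{p.main}, the set $\{\lambda_1=\lambda_d\}$ is meager in $\cC$. The same continuity argument proves Theorem \ref{t.B}. \qed

\begin{remark}\label{r.final}
Accessibility was used only to prove Proposition \ref{p.unique}. So both theorems hold for every volume preserving partially hyperbolic $f$ with almost conformal center that satisfies the conclusion of that proposition. Fiber bunching was used only to prove that typical cocycles are tame.
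\end{remark}

\section{Examples}

\subsection{One-dimensional center}
Here $b(f)=0$, so Theorems \ref{t.A} and \ref{t.B} apply to every accessible $C^2$ volume preserving partially hyperbolic diffeomorphism with $\dc=1$, whatever its center exponent. Accessibility is open and dense among such maps \cite{RRU}. The theorems cover, in particular, every accessible volume preserving partially hyperbolic diffeomorphism of a $3$-manifold. They also cover the time-one map of every contact Anosov flow, which is accessible by \cite{KK}.

\subsection{Higher-dimensional center}
We have $b(f)=0$ whenever $Df$ grows subexponentially along $E^c$ in both time directions. This holds for compact group extensions of volume preserving Anosov diffeomorphisms, which are the smooth counterparts of the skew-products in \cite{PV}. It also holds for time-one maps of frame flows in negative curvature, and for partially hyperbolic affine maps of compact homogeneous spaces with their neutral center. The theorems apply to the accessible maps among these, and to all their accessible, volume preserving, $C^1$-small perturbations of class $C^2$.

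\subsection{Toral automorphisms}
Let $f$ be an ergodic automorphism of a torus with some eigenvalues on the unit circle, and let $E^c$ correspond to those eigenvalues. Then $b(f)=0$, but $f$ is not accessible. However, a Gibbs $u$-state has constant densities along leaves. It is therefore invariant under translations by $E^u$, which form a dense subgroup, and so it is the Haar measure. By Remark \ref{r.final}, Theorems \ref{t.A} and \ref{t.B} hold for $f$.

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, \emph{Density of positive Lyapunov exponents for $SL(2,\R)$-cocycles}, J. Amer. Math. Soc. 24 (2011).

\bibitem{ASV} A. Avila, J. Santamaria and M. Viana, \emph{Holonomy invariance: rough regularity and applications to Lyapunov exponents}, Ast\'erisque 358 (2013), 13--74.

\bibitem{AV} A. Avila and M. Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. 64 (2007), 311--376.

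\bibitem{BPS} L. Backes, M. Poletti and A. S\'anchez, \emph{The set of fiber-bunched cocycles with nonvanishing Lyapunov exponents over a partially hyperbolic map is open}, arXiv:1706.08505.

\bibitem{BPVL} L. Backes, M. Poletti, P. Varandas and Y. Lima, \emph{Simplicity of Lyapunov spectrum for linear cocycles over non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem{BP} J. Bezerra and M. Poletti, \emph{Random product of quasi-periodic cocycles}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004), 1295--1330.

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).

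\bibitem{BW} K. Burns and A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010).

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, \emph{Empirical measures of partially hyperbolic attractors}, Comm. Math. Phys. 375 (2020).

\bibitem{Do} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{GM} I. Gol'dsheid and G. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989).

\bibitem{GS} S. Gou\"ezel and L. Stoyanov, \emph{Quantitative Pesin theory for Anosov diffeomorphisms and flows}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Products of random matrices: convergence theorems}, Contemp. Math. 50 (1986).

\bibitem{KK} A. Katok and A. Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996).

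\bibitem{Le} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem{MOP} K. Marin, D. Obata and M. Poletti, \emph{Simple Lyapunov spectrum of partially hyperbolic diffeomorphisms}, arXiv:2507.12715.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory 39 (1993).

\bibitem{Po} M. Poletti, \emph{Stably positive Lyapunov exponents for symplectic linear cocycles over partially hyperbolic diffeomorphisms}, arXiv:1605.00044.

\bibitem{PV} M. Poletti and M. Viana, \emph{Simple Lyapunov spectrum for certain linear cocycles over partially hyperbolic maps}, Nonlinearity 32 (2019).

\bibitem{RRU} F. Rodriguez Hertz, M. A. Rodriguez Hertz and R. Ures, \emph{Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle}, Invent. Math. 172 (2008).

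\bibitem{Vi} M. Viana, \emph{Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents}, Ann. of Math. 167 (2008).

\bibitem{Wi} A. Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque 358 (2013).

\bibitem{Ya} J. Yang, \emph{Entropy along expanding foliations}, arXiv:1601.05504.

\end{thebibliography}

\end{document}
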